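\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\SL{\operatorname{SL}}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},itemsep=4pt}

\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Conway--Coxeter beyond $p$-angulations]{A three-parameter generalisation of the $p$-angulated Conway--Coxeter theorem, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen matched the $p$-angulations of a polygon with the frieze patterns whose quiddity entries are integral multiples of $2\cos(\pi/p)$. We extend this to a three-parameter family of bijections, and prove that the family accounts for every frieze pattern whose quiddity matrices generate a discrete group. We also characterise the frieze patterns of $p$-angulations for all $p$, once arithmetically and once as the equality case of a sharp inequality.
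\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We use the following form of a notion introduced by Coxeter \cite{C}.

\begin{Definition}
A {\em frieze pattern of width $n \geqslant 0$} is an array of staggered bi-infinite rows of real numbers, numbered $0,\ldots,n+3$. The two outer rows are zero, the rows next to them are constantly $1$, and all other entries are positive. In each diamond of four neighbours, the product of the left and right entries exceeds the product of the top and bottom entries by $1$. The {\em quiddity row} is row $2$.
\hfill $\Box$
\end{Definition}

The quiddity row determines the pattern and has period $N = n+3$. For integers $s \geqslant 2$ and $k$, write
\[
  \lambda_s = 2\cos\frac{\pi}{s}, \qquad [k]_s = \frac{\sin(k\pi/s)}{\sin(\pi/s)}.
\]
Conway and Coxeter \cite{CC} classified integral frieze patterns by triangulations of the $N$-gon. Holm and J\o rgensen call a pattern of {\em type $\Lambda_p$} if its quiddity entries lie in $\BZ\lambda_p$, and they classified these patterns by $p$-angulations \cite[thm.\ A]{HJ}. Their bijection is the restriction of an injection $\Phi$ from arbitrary dissections to frieze patterns \cite[thm.\ B]{HJ}.

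Allowing sums of different $\lambda_p$ does not extend the bijection. The quiddity row which repeats $\sqrt2,\,1+\sqrt2$ gives a pattern of width $5$ outside the image of $\Phi$, see \cite[prop.\ 1]{BFTWZ}. Banaian and Chen \cite{BC} gave an algorithm which tests whether such a row comes from a dissection. We obtain bijections by replacing $\BZ\lambda_p$ with suitable arithmetic progressions.

\begin{Definition}
\label{def:type}
Let $p \geqslant 3$, $q \geqslant 2$ and $1 \leqslant j < p/2$ be integers, and set
\[
  a = 2\cos\frac{j\pi}{p}, \qquad d = [j]_p(\lambda_p+\lambda_q).
\]
A frieze pattern is of {\em type $\Lambda_{p,q,j}$} if its quiddity entries lie in $a+\BZ d$.

A {\em $(p,q,j)$-dissection} of a polygon $P$ is a set of non-crossing diagonals whose cells are coloured black or white, subject to the following rules.
\begin{enumerate}
\item If $q \geqslant 3$, then cells sharing a diagonal have different colours. If $q=2$, then all cells are black.
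\item A white cell has $q$ sides, and none of them is an edge of $P$.
\item A black cell has perimeter $p$, where a diagonal counts as $1$ and an edge of $P$ counts as $j$.
\end{enumerate}
The diagonals determine the colouring.
\hfill $\Box$
\end{Definition}

Since $\lambda_2=0$, the case $q=2$, $j=1$ of the following is \cite[thm.\ A]{HJ}.

{\bf Theorem A. }
{\em The $(p,q,j)$-dissections of the $(n+3)$-gon are in bijection with the frieze patterns of type $\Lambda_{p,q,j}$ and width $n$.}

\begin{Construction}
\label{con}
Let $t_\alpha$ be the number of black cells at the vertex $\alpha$. The quiddity row attached to the dissection has entries $a+(t_\alpha-1)d$.
\hfill $\Box$
\end{Construction}

For instance, the patterns with quiddity entries in $1+\BZ(1+\sqrt2)$ correspond to dissections in which triangles alternate with quadrangles and every edge lies on a triangle. For an example with $j>1$, let $\varphi=\lambda_5$ and glue triangles to three sides of a quadrangle. This is a $(5,2,2)$-dissection of a $7$-gon, and its quiddity row repeats
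\begin{equation}
\label{equ:example}
  2\varphi,\ \varphi-1,\ 3\varphi+1,\ \varphi-1,\ 3\varphi+1,\ \varphi-1,\ 2\varphi.
\end{equation}
The pattern has entries below $1$, so it is not in the image of $\Phi$.

The proof in \cite{HJ} rests on the discreteness of the Hecke groups. Our second theorem determines all frieze patterns for which the corresponding group is discrete. It also determines which sets of quiddity entries share a basic property of the integers, namely that positive continuants are at least $1$. Put
\[
  E(c)=\begin{pmatrix} c & -1 \\ 1 & 0 \end{pmatrix}.
\]
For a word $w=(w_1,\ldots,w_k)$ of real numbers, let $J(w)$ be the tridiagonal matrix with diagonal $w$ and with $-1$ next to the diagonal. The {\em continuant} of $w$ is $K(w)=\det J(w)$, which is $1$ for the empty word. We call $w$ {\em positive} if $J(w)$ is positive definite, that is, if all its consecutive subwords have positive continuant.

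{\bf Theorem B. }
{\em Let $F$ be any frieze pattern and $S$ the set of its quiddity entries.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrices $E(c)$ with $c \in S$ generate a discrete subgroup of $\SL_2(\BR)$.
\item The continuants of the words in $S$ are not dense in $\BR$.
\item $F$ is of type $\Lambda_{p,q,j}$ for some $p,q,j$.
\end{enumerate}
\item Every positive word in $S$ has continuant at least $1$ if and only if $F$ is of type $\Lambda_{p,q,1}$ for some $p,q$.
\end{enumerate}}

The groups behind Theorem A are the triangle groups $H_{p,q}$ studied by Lehner \cite{L}. The group-theoretic step in part (i) belongs to the classical theory of two-generator Fuchsian groups, see Knapp \cite{Kn}. We include a direct argument for it.

In \cite[sec.\ 7]{HJ} it is asked whether type $\Lambda_p$ has a characterisation as useful as integrality is for $p=3$. Cuntz, Holm and J\o rgensen \cite{CHJ} found one for $p=4$ and $p=6$. We give two which cover all $p$. The hypothesis of the first does not mention $\lambda_p$.

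{\bf Theorem C. }
{\em A frieze pattern comes from a $p$-angulation for some $p$ if and only if its entries are algebraic integers and its quiddity entries have rational ratios.}

Both conditions are needed, as the repeating rows $\frac12,\,4$ and $\sqrt2,\,1+\sqrt2$ show. The second characterisation involves no arithmetic. Fix $p \geqslant 3$, and set $m_r=[k]_p$ where $1 \leqslant k \leqslant p-2$ and $k \equiv r \pmod{p-2}$.

{\bf Theorem D. }
{\em Let $F$ be a frieze pattern of width $n$ whose quiddity row repeats $c_0,\ldots,c_{n+2}$. Suppose that for $1 \leqslant r \leqslant n+2$, every entry in row $r$ is at least $m_r$. Then
\[
  c_0+\cdots+c_{n+2} \leqslant \frac{p\,(n+1)}{p-2}\,\lambda_p.
\]
The frieze patterns of type $\Lambda_p$ are exactly those which satisfy the hypothesis and attain equality.}

For $p=3$ this says that if all entries in rows $1,\ldots,n+2$ are at least $1$, then the quiddity sum is at most $3n+3$, with equality precisely for integral patterns. That case is a relative of the classical density bound for horocycle packings. The opposite extreme was found by Tabachnikov \cite{T}: the regular polygon minimises the quiddity sum.

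Section~\ref{sec:friezes} collects background, and Section~\ref{sec:ears} shows how to find a cell which can be cut off. Sections~\ref{sec:A} to~\ref{sec:D} prove Theorems A to D. Section~\ref{sec:questions} records what is left open.

\section{Friezes on polygons and continuants}
\label{sec:friezes}

Let $P$ be an $N$-gon with vertices $0,\ldots,N-1$, read modulo $N$. A {\em frieze} on $P$ is a symmetric function $f$ on pairs of vertices which vanishes on equal vertices, is $1$ on edges, is positive on diagonals, and satisfies the Ptolemy relation
\[
  f(\alpha,\gamma)f(\beta,\delta)=f(\alpha,\beta)f(\gamma,\delta)+f(\alpha,\delta)f(\beta,\gamma)
\]
for $\alpha,\beta,\gamma,\delta$ in cyclic order. Its {\em quiddity} at $\alpha$ is $c_\alpha=f(\alpha-1,\alpha+1)$. The {\em regular} frieze is given by $f(\alpha,\alpha+k)=[k]_N$ for $0 \leqslant k \leqslant N$, and has constant quiddity $\lambda_N$.

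\begin{Remark}
\label{rmk:HJ}
We use the following results from \cite{HJ}.
\begin{enumerate}
\item Friezes on $P$ correspond bijectively to frieze patterns of width $N-3$, with row $r$ formed by the numbers $f(\alpha,\alpha+r)$. A frieze is determined by its quiddity. See \cite[thm.\ 1.5 and lem.\ 1.9]{HJ}.
\item A frieze satisfies $E(c_0)\cdots E(c_{N-1})=-I$. See \cite[lem.\ 6.1]{HJ}.
\item For each dissection $D$ there is a unique frieze $\Phi(D)$ which is regular on every cell. Its quiddity at $\alpha$ is the sum of the numbers $\lambda_s$ over the cells at $\alpha$, where $s$ is the number of sides of the cell. It equals $1$ on the diagonals in $D$ and exceeds $1$ on all other diagonals. See \cite[secs.\ 3 and 4]{HJ}.
\hfill $\Box$
\end{enumerate}
\end{Remark}

The Ptolemy relation gives
\begin{equation}
\label{equ:recurrence}
  f(\gamma,\alpha-1)+f(\gamma,\alpha+1)=c_\alpha f(\gamma,\alpha) \qquad (\alpha \neq \gamma),
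\end{equation}
and hence $f(\alpha,\alpha+r)=K(c_{\alpha+1},\ldots,c_{\alpha+r-1})$ for $1 \leqslant r \leqslant N$. It also says that Penner's $h$-lengths \cite{P}
\[
  h_\alpha(\beta,\gamma)=\frac{f(\beta,\gamma)}{f(\alpha,\beta)f(\alpha,\gamma)}
\]
are additive: for $\alpha,\beta,\gamma,\delta$ in cyclic order,
\begin{equation}
\label{equ:additive}
  h_\alpha(\beta,\delta)=h_\alpha(\beta,\gamma)+h_\alpha(\gamma,\delta).
\end{equation}
Note that $c_\alpha=h_\alpha(\alpha+1,\alpha-1)$.

\begin{Remark}
\label{rmk:vectors}
Given a frieze, put $v_0=(1,0)$ and $v_\alpha=(-f(1,\alpha),f(0,\alpha))$ for $0<\alpha<N$, and extend by $v_{\alpha+N}=-v_\alpha$. Then $f(\alpha,\beta)=\det(v_\alpha,v_\beta)$ for $0 \leqslant \alpha<\beta<N$. Consecutive vectors have determinant $1$, the vectors $v_0,\ldots,v_N$ turn anticlockwise through a total angle $\pi$, and $v_{\alpha-1}+v_{\alpha+1}=c_\alpha v_\alpha$. Conversely, by the Pl\"ucker relation, any sequence with $v_{\alpha+N}=-v_\alpha$, consecutive determinants $1$ and this turning property defines a frieze.
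\hfill $\Box$
\end{Remark}

We drop the subscript of $[k]_s$ when it is clear. We have $[k]=[s-k]$ and $[1]=1$, while $[k] \geqslant \lambda_s>1$ for $2 \leqslant k \leqslant s-2$. The addition formulae give
\begin{gather}
\label{equ:trig1}
  [k+1]+[k-1]=\lambda_s[k], \qquad [k+1]-[k-1]=2\cos\frac{k\pi}{s}, \\
\label{equ:trig2}
  [k][l]-[k-1][l-1]=[k+l-1].
\end{gather}
If $0<k<s$, then a sequence with $u_{l-1}+u_{l+1}=\lambda_s u_l$ for $0<l<k$ is determined by its end values:
\begin{equation}
\label{equ:interpolation}
  u_l=\frac{[k-l]\,u_0+[l]\,u_k}{[k]}.
\end{equation}

\section{Cutting off cells}
\label{sec:ears}

Conway and Coxeter argue by cutting off a triangle at a vertex of quiddity $1$. The following maximum principle finds larger cells to cut off.

\begin{Lemma}
\label{lem:maximum}
Let $f$ be a frieze on $P$, let $0=\beta_0<\cdots<\beta_r=N$, and put $k_i=\beta_i-\beta_{i-1}$. Suppose there are integers $s_i>k_i$ such that each vertex strictly between $\beta_{i-1}$ and $\beta_i$ has quiddity $\lambda_{s_i}$. Set
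\[
  \rho_i=\frac{[k_i-1]_{s_i}+1}{[k_i]_{s_i}}.
\]
Then $c_{\beta_i}<\rho_i+\rho_{i+1}$ for some $0<i<r$. Moreover, $\rho_i \leqslant \lambda_{s_i}$ if $k_i \leqslant s_i-2$, and $\rho_i=\lambda_{s_i}+1$ if $k_i=s_i-1$.
\end{Lemma}

\begin{proof}
Put $u(\beta)=f(0,\beta)$ and $M=\max_i u(\beta_i)$. By \eqref{equ:recurrence}, Equation~\eqref{equ:interpolation} applies between $\beta_{i-1}$ and $\beta_i$. Since $u$ is not identically zero, $M>0$.

Take the least $i$ with $u(\beta_i)=M$. Then $0<i<r$ and $u(\beta_{i-1})<M$, so \eqref{equ:interpolation} gives $u(\beta_i-1)<\rho_iM$ and $u(\beta_i+1) \leqslant \rho_{i+1}M$. The left hand sides add up to $c_{\beta_i}M$, which proves the first claim. The last sentence follows from $\rho_i=\lambda_{s_i}+(1-[k_i+1])/[k_i]$.
\end{proof}

Part (i) of the next lemma is known, see \cite[cor.\ 3.3]{CH}.

\begin{Lemma}
\label{lem:small}
Let $f$ be a frieze on $P$ and let $s \geqslant 3$.
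\begin{enumerate}
\item Some vertex has quiddity less than $2$.
\item If the quiddity row is constant, then $f$ is regular. If it has $s-1$ consecutive entries equal to $\lambda_s$, then $f$ is regular and $N=s$.
\item Unless the quiddity is constantly $\lambda_s$, it has a value $c \neq \lambda_s$ with $c<2\lambda_s+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:maximum} with all $k_i=1$, so that all $\rho_i=1$.

(ii) A constant quiddity is $2\cos\theta$ with $0<\theta<\pi/2$, by (i). Then $f(0,k)=\sin k\theta/\sin\theta$ is positive for $0<k<N$ and zero for $k=N$, so $\theta=\pi/N$. If $c_1=\cdots=c_{s-1}=\lambda_s$, then $f(0,k)=[k]_s$ for $0 \leqslant k \leqslant \min(s,N)$. This forces $N=s$, and then $c_0=f(1,s-1)=[s-2]_s=\lambda_s$.

(iii) Let the $\beta_i$ be the vertices of quiddity different from $\lambda_s$, renumbering so that $0$ is one of them. By (ii), Lemma~\ref{lem:maximum} applies with all $s_i=s$.
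\end{proof}

\begin{Setup}
Fix $p \geqslant 3$ and $q \geqslant 2$. If $q \geqslant 3$, then black has {\em size} $p$, white has size $q$, and the two colours are {\em opposite}. If $q=2$, then the only colour is black, of size $p$, and it is its own opposite. A sequence of colours is {\em alternating} if consecutive terms are opposite.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:cutting}
Let $f$ be a frieze on a polygon $P$ with coloured edges. Suppose that for each vertex $\alpha$ there is a non-empty alternating sequence $\sigma_\alpha$, running from the colour of $\{\alpha-1,\alpha\}$ to the colour of $\{\alpha,\alpha+1\}$, such that $c_\alpha$ is the sum of $\lambda_s$ over the sizes $s$ of its terms.

Then $f=\Phi(D)$ for a dissection $D$ with coloured cells, where the number of sides of each cell is the size of its colour, cells sharing a diagonal have opposite colours, and each edge of $P$ has the colour of its cell.
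\end{Lemma}

\begin{proof}
We use induction on $N$. If every $\sigma_\alpha$ has length one, then all edges have the same colour, of size $s$ say, and the quiddity is constantly $\lambda_s$. By Lemma~\ref{lem:small}(ii) we can take $D=\emptyset$.

Otherwise, let the $\beta_i$ be the vertices whose sequence has length at least two, renumbering so that $0$ is one of them. The $k_i$ edges between $\beta_{i-1}$ and $\beta_i$ share a colour, of size $s_i$. The vertices strictly in between have quiddity $\lambda_{s_i}$, while the quiddity at each $\beta_i$ is at least the sum of the two adjacent numbers $\lambda_{s_i}$ and $\lambda_{s_{i+1}}$, with indices read cyclically. In particular it is at least $2$. Lemma~\ref{lem:small}(ii) gives $k_i \leqslant s_i-1$ for all $i$, and Lemma~\ref{lem:maximum} then gives equality for some $i$.

For this $i$, write $s=s_i$, $\beta=\beta_{i-1}$ and $\gamma=\beta_i=\beta+s-1$. We have $f(\beta+k,\beta+l)=[l-k]_s$ for $0 \leqslant k \leqslant l \leqslant s-1$. In particular $f(\beta,\gamma)=1$, so $N \geqslant s$. If $N=s$, then $c_\beta=f(\beta+1,\gamma)=\lambda_s<2$, which is false. Thus $\{\beta,\gamma\}$ is a diagonal. It cuts off an $s$-gon $Q$ on which $f$ is regular, and we give $Q$ the colour of the edges between $\beta$ and $\gamma$.

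On the remaining polygon $f$ restricts to a frieze. By \eqref{equ:additive}, its quiddities at $\beta$ and $\gamma$ are $c_\beta-\lambda_s$ and $c_\gamma-\lambda_s$. Give its new edge the colour opposite to that of $Q$, and delete the last term of $\sigma_\beta$ and the first term of $\sigma_\gamma$. Induction provides a dissection of this polygon. Adding $Q$ gives $D$, and $f=\Phi(D)$ by the uniqueness in Remark~\ref{rmk:HJ}(iii).
\end{proof}

\section{Proof of Theorem A}
\label{sec:A}

Let $p,q,j,a,d$ be as in Definition~\ref{def:type}, and write $[k]=[k]_p$. Subdividing every edge of $P$ into $j$ edges gives a $jN$-gon $P'$. Its vertices $j\alpha$ are {\em old} and the others are {\em new}.

\begin{Lemma}
\label{lem:subdivision}
The formula $f(\alpha,\beta)=f'(j\alpha,j\beta)/[j]$ defines a bijection from the friezes $f'$ on $P'$ with quiddity $\lambda_p$ at all new vertices to the friezes $f$ on $P$. The quiddities satisfy
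\[
  c_\alpha-a=[j]\,(c'_{j\alpha}-\lambda_p).
\]
\end{Lemma}

\begin{proof}
Given $f'$, we have $f'(j\alpha,j\alpha+j)=[j]$, so $f$ is a frieze. Let $u_k$ be vectors for $f'$ as in Remark~\ref{rmk:vectors}. Then $v_\alpha=u_{j\alpha}/\sqrt{[j]}$ are vectors for $f$, and \eqref{equ:interpolation} gives
\begin{equation}
\label{equ:subdivision}
  u_{j\alpha+i}=\frac{[j-i]\,v_\alpha+[i]\,v_{\alpha+1}}{\sqrt{[j]}} \qquad (0 \leqslant i \leqslant j).
\end{equation}
Adding the expressions for $u_{j\alpha-1}$ and $u_{j\alpha+1}$ shows that $[j]c'_{j\alpha}=c_\alpha+2[j-1]$. This is the stated relation, because $[j]\lambda_p=a+2[j-1]$ by \eqref{equ:trig1}. In particular, $f$ determines $f'$.

Conversely, given $f$ with vectors $v_\alpha$, define $u_k$ by \eqref{equ:subdivision}. Consecutive determinants are $1$ by \eqref{equ:trig2}, and $u_{j\alpha+i}$ lies in the sector between $v_\alpha$ and $v_{\alpha+1}$. Hence $u_0,\ldots,u_{jN}$ turn anticlockwise through the angle $\pi$ and define a frieze $f'$. It has quiddity $\lambda_p$ at the new vertices by \eqref{equ:trig1}, and it is mapped to $f$.
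\end{proof}

\begin{proof}[Proof of Theorem A]
First let $j=1$. In a $(p,q,1)$-dissection $D$, the cells at a vertex $\alpha$ alternate, and the first and last are black. So $\Phi(D)$ has quiddity $\lambda_p+(t_\alpha-1)(\lambda_p+\lambda_q)$ at $\alpha$. Thus $\Phi$ injects these dissections into the friezes of type $\Lambda_{p,q,1}$.

Conversely, the quiddities of such a frieze are positive, so they have the form $\lambda_p+t(\lambda_p+\lambda_q)$ with integers $t \geqslant 0$. Lemma~\ref{lem:cutting}, with all edges black, proves surjectivity. Observe that the quiddity at a vertex is $\lambda_p$ exactly when no diagonal of $D$ ends there.

Now let $j$ be arbitrary. Subdivision turns a $(p,q,j)$-dissection of $P$ into a $(p,q,1)$-dissection of $P'$ whose diagonals end at old vertices. Every such dissection of $P'$ arises in this way. Indeed, no diagonal in it joins consecutive old vertices, since it would cut off a black cell with $j+1<p$ sides.

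By the case $j=1$, these dissections of $P'$ correspond to the friezes of type $\Lambda_{p,q,1}$ with quiddity $\lambda_p$ at all new vertices. By Lemma~\ref{lem:subdivision}, those correspond to the friezes of type $\Lambda_{p,q,j}$ on $P$, with the quiddity given in Construction~\ref{con}.
\end{proof}

\begin{Remark}
\label{rmk:existence}
A non-empty dissection has a cell with only one diagonal among its sides. Such a cell is black, so $j$ must divide $p-1$. If it does, then there are infinitely many $(p,q,j)$-dissections. Call a black cell with one diagonal and $(p-1)/j$ edges a leaf. Start from a white cell surrounded by $q$ leaves, and repeatedly replace an edge of the polygon by $j$ diagonals, each carrying a white cell with $q-1$ further leaves. For $q=2$, collapse the white cells to diagonals.

The frieze has the value $1/[j]$ on each diagonal of the dissection. So for $j \geqslant 2$, a non-empty dissection always gives a frieze outside the image of $\Phi$.
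\hfill $\Box$
\end{Remark}

\section{Proof of Theorem B}
\label{sec:B}

\begin{Setup}
Let $\ell(X)$ be the lower left entry of a matrix $X$, and put $U(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. For $X \in \SL_2(\BR)$ we have
\begin{equation}
\label{equ:U}
  E(c+t)=U(t)E(c), \qquad \ell\big(XU(t)X^{-1}\big)=-t\,\ell(X)^2.
\end{equation}
For a non-empty set $A \subseteq \BR$, let $\Gamma(A)$ be the group generated by $-I$ and the $E(x)$ with $x \in A$. Let $\mu(A)$ be the infimum of the non-zero values of $|\ell|$ on $\Gamma(A)$. Then $\mu(A) \leqslant 1$, and conjugation by $\operatorname{diag}(1,-1)$ shows that $\mu(-A)=\mu(A)$.
\hfill $\Box$
\end{Setup}

The next lemma is classical, compare \cite[eq.\ (1.5)]{L}.

\begin{Lemma}
\label{lem:triangle}
Let $A=\lambda_p+\BZ(\lambda_p+\lambda_q)$ with $p \geqslant 3$ and $q \geqslant 2$. Every non-zero entry of a matrix in $\Gamma(A)$ has absolute value at least $1$, and $\Gamma(A)$ is discrete.
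\end{Lemma}

\begin{proof}
By \eqref{equ:U}, the group is generated by $-I$, $X=E(\lambda_p)$ and $Y=E(-\lambda_q)$. Since $X^p=-I$ and $Y^q=\pm I$, each element is, up to sign, an alternating product of factors $X^i$ and $Y^k$ with $0<i<p$ and $0<k<q$. With $R=E(0)$ we have
\[
  X^iR^{-1}=\begin{pmatrix} [i]_p & [i+1]_p \\ {[i-1]_p} & [i]_p \end{pmatrix}, \qquad
  RY^k=(-1)^k\begin{pmatrix} [k]_q & [k-1]_q \\ {[k+1]_q} & [k]_q \end{pmatrix}.
\]
Up to sign, these matrices have entries in $\{0\} \cup [1,\infty)$, a set closed under sums and products. Each element of the group is a product of them, up to a sign and possibly a factor $R^{\pm1}$ at either end. This proves the first claim. An element close to $I$ is therefore diagonal, with diagonal entries at least $1$, so it equals $I$.
\end{proof}

\begin{Lemma}
\label{lem:conjugation}
Let $1 \leqslant j<p/2$ and $e>0$, and put $A=2\cos(j\pi/p)+\BZ[j]_pe$ and $A^*=\lambda_p+\BZ e$. There is a conjugation which multiplies $\ell$ by $[j]_p$ and maps $\Gamma(A)$ into $\Gamma(A^*)$. It is onto if $j$ and $p$ are coprime.
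\end{Lemma}

\begin{proof}
The matrix $E(\lambda_p)^j$ has trace $a=2\cos(j\pi/p)$ and lower left entry $[j]_p$. Conjugate it by a diagonal matrix to make this entry $1$, and then by some $U(t)$ to make the lower right entry $0$. The result is $E(a)$. The inverse conjugation multiplies $\ell$ by $[j]_p$, maps $E(a)$ to $E(\lambda_p)^j$, and maps $U([j]_pe)$ to $U(e)$. The last claim holds because $E(\lambda_p)^p=-I$.
\end{proof}

\begin{Lemma}
\label{lem:reduction}
Let $A=c+\BZ d$ with $d>0$ and $0<c<2$, and suppose $\mu(A)>0$. Then
\[
  A=2\cos\frac{j\pi}{p}+\BZ\,[j]_p(\lambda_p+b)
\]
with integers $p \geqslant 3$ and $1 \leqslant j<p/2$, where either $b \geqslant 2$ or $b=\lambda_q$ for some $q \geqslant 2$.
\end{Lemma}

\begin{proof}
Call a progression {\em reduced} if each of its terms in $(-2,2)$ is $\pm\lambda_s$ for some $s \geqslant 2$. Consider a reduced progression with a term $\lambda_p$, where $p \geqslant 3$. Its least positive term $x$ is at least $1$, and the next term is at least $2x \geqslant 2$, so $x=\lambda_p$. The preceding term is $-b$ with $b$ as in the statement, so the difference is $\lambda_p+b$. This proves the lemma, with $j=1$, when $A$ is reduced.

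Now take any progression $B$ with $\mu(B)>0$ which is not reduced. Choose a term $x$ in $(-2,2)$ not of the form $\pm\lambda_s$, and write $|x|=2\cos\theta$ with $0<\theta<\pi/2$. Since $|\ell(E(x)^k)|=|\sin k\theta|/\sin\theta$, the number $\theta/\pi$ is rational. Write it as $j/p$ in lowest terms; then $2 \leqslant j<p/2$. Lemma~\ref{lem:conjugation}, applied to $B$ or $-B$, gives a progression $B^*$ which contains $\lambda_p$ and satisfies
\[
  \mu(B^*)=[j]_p\,\mu(B) \geqslant \lambda_5\,\mu(B).
\]

Suppose that $A$ is not reduced. Since $\mu \leqslant 1$, iterating this step gives a finite chain $A=A_0,A_1,\ldots,A_r$ with $A_r$ reduced. Let $j$ and $p$ belong to the last step and put $a=2\cos(j\pi/p)$. By the first paragraph,
\[
  A_r=\lambda_p+\BZ(\lambda_p+b), \qquad A_{r-1}=\pm a+\BZ\,[j]_p(\lambda_p+b).
\]
The difference of $A_{r-1}$ is at least $[j]_p\lambda_p=a+2[j-1]_p \geqslant a+2$. Hence $\pm a$ is its only term in $(-2,2)$, and it contains no $\lambda_s$. But each $A_i$ with $i \geqslant 1$ contains some $\lambda_s$, so $r=1$. The sign is $+$ because $c \in A$.
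\end{proof}

\begin{proof}[Proof of Theorem B(i)]
By Remark~\ref{rmk:HJ}(ii) and its cyclic shifts, $-I$ and each $E(c)^{-1}$ with $c \in S$ are products of matrices $E(c')$ with $c' \in S$. So the group in (a) is $\Gamma(S)$, and it consists of the non-empty products of these matrices. Since $\ell(E(w_1)\cdots E(w_k))=K(w_2,\ldots,w_k)$, the continuants in (b) are exactly the values of $\ell$ on $\Gamma(S)$.

If (c) holds, then Lemmas~\ref{lem:triangle} and~\ref{lem:conjugation} show that $\Gamma(S)$ is discrete and $\mu(S) \geqslant 1/[j]_p$. This gives (a) and (b).

Assume (a) or (b). If $S$ has one element, then $F$ is regular by Lemma~\ref{lem:small}(ii), hence of type $\Lambda_{N,2,1}$. Otherwise the differences of elements of $S$ generate a non-zero additive group $\Delta$, and $U(t) \in \Gamma(S)$ for $t \in \Delta$. Fix $t \neq 0$ in $\Delta$.

We claim that $\mu(S)>0$. Under (a), this is the Shimizu--Leutbecher lemma \cite[II.C.5]{Mas}: in a discrete group containing $U(t)$, every $X$ has $\ell(X)=0$ or $|t\,\ell(X)| \geqslant 1$. Under (b), it holds because the continuants contain $\BZ t\,\ell(X)^2$ for every $X \in \Gamma(S)$, by \eqref{equ:U}.

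Equation~\eqref{equ:U} with $X=E(c)$ shows that all elements of $\Delta$ are values of $\ell$. So $\Delta=\BZ d$ for some $d>0$. By Lemma~\ref{lem:small}(i) there is $c \in S$ with $0<c<2$. Then $S \subseteq A=c+\BZ d$ and $\Gamma(S)=\Gamma(A)$, so Lemma~\ref{lem:reduction} applies.

Lemma~\ref{lem:subdivision} now yields a frieze whose quiddities lie in $\lambda_p+\BZ(\lambda_p+b)$ and are not all $\lambda_p$. Those different from $\lambda_p$ are at least $2\lambda_p+b$, so $b<2$ by Lemma~\ref{lem:small}(iii). Hence $b=\lambda_q$, and (c) holds.
\end{proof}

For part (ii) we may use only positive words, so we need a different argument.

\begin{Lemma}
\label{lem:probe}
Suppose that every positive word in $S$ has continuant at least $1$. Let $g$ be a frieze on an $M$-gon whose quiddities $c_1,\ldots,c_{M-1}$ lie in $S$, with no condition on $c_0$. Put
\[
  \Omega=\{\,g(1,k) \mid 0<k<M,\ g(0,k)=1\,\}.
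\]
If $c \in S$ and $y \in \Omega$ satisfy $0<c-y \leqslant c_0$, then $c-y \in \Omega$.
\end{Lemma}

\begin{proof}
For $0<k<M$ put $u_k=g(0,k)$ and $x_k=g(1,k)/u_k$. The word $(c_1,\ldots,c_{k-1})$ is positive with continuant $u_k$, so $u_k \geqslant 1$. We have $x_1=0$ and $x_{M-1}=c_0$, and \eqref{equ:additive} gives $x_{k+1}-x_k=1/(u_ku_{k+1})$.

Write $y=x_i$ with $u_i=1$, and choose $k$ with $x_k<c-y \leqslant x_{k+1}$. Consider
\[
  w=(c_{i-1},\ldots,c_1,\,c,\,c_1,\ldots,c_{k-1}).
\]
Deleting the row and column of the letter $c$ from $J(w)$ leaves a positive definite matrix of determinant $u_iu_k$, whose Schur complement is $c-x_i-x_k>0$. So $w$ is positive, and
\[
  1 \leqslant K(w)=u_k(c-y-x_k) \leqslant \frac{1}{u_{k+1}} \leqslant 1.
\]
Equality throughout means that $c-y=x_{k+1}$ and $u_{k+1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Type $\Lambda_{p,q,1}$ implies the bound by Lemma~\ref{lem:triangle}. Conversely, assume the bound.

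First let $t=2\cos\theta$ with $0<\theta<\pi/2$, and let $k$ be maximal with $k\theta<\pi$. The word $(t,\ldots,t)$ of length $k-1$ is positive, with continuant $\sin(\pi-k\theta)/\sin\theta$. Since $0<\pi-k\theta \leqslant \theta$, this continuant is less than $1$ unless $t=\lambda_{k+1}$.

Together with Lemma~\ref{lem:small}(i), this shows that $S$ contains some $\lambda_p$ with $p \geqslant 3$. If $S=\{\lambda_p\}$ we are done. Otherwise Lemma~\ref{lem:small}(iii) gives $c \in S$ with $c \neq \lambda_p$ and $c<2\lambda_p+2$. Apply Lemma~\ref{lem:probe} to the regular frieze on the $p$-gon, for which $\Omega=\{0,\lambda_p\}$. It shows that every element of $S$ other than $\lambda_p$ is at least $2\lambda_p$. Thus $b=c-2\lambda_p$ lies in $[0,2)$.

Let $z$ be the word with $p-2$ letters $\lambda_p$. The matrix $J(z)$ is positive definite of determinant $1$. The corner entries of its inverse are $\lambda_p$ on the diagonal and $1$ off the diagonal. Hence eliminating the blocks $z$ from $J(z,c,z,c,\ldots,c,z)$ leaves the Schur complement $J(b,\ldots,b)$, with the same determinant. It follows that every positive word $(b,\ldots,b)$ has continuant at least $1$. By the second paragraph, $b=\lambda_q$ for some $q \geqslant 2$, where $q=2$ covers $b=0$. So $S$ contains $\lambda_p$ and $\lambda_p+d$, with $d=\lambda_p+\lambda_q$.

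For $t \geqslant 1$, arrange $t$ black $p$-gons in a fan around a vertex $0$, separated by white $q$-gons if $q \geqslant 3$. Glue a black $p$-gon to each side of a white cell not containing $0$. The result is a $(p,q,1)$-dissection $D$ in which every vertex other than $0$ meets at most two black cells. Hence Lemma~\ref{lem:probe} applies to $\Phi(D)$, and by Remark~\ref{rmk:HJ}(iii) and \eqref{equ:additive},
\[
  \Omega=\{0,\lambda_p\}+\{0,d,\ldots,(t-1)d\}.
\]
Taking $t$ large, and $y=0$ or $y=\lambda_p$, we find that for each $c' \in S$, both $c'$ and $c'-\lambda_p$ are congruent to $0$ or $\lambda_p$ modulo $d$.

If every $c'$ is congruent to $\lambda_p$, then $F$ is of type $\Lambda_{p,q,1}$. If some $c'$ is congruent to $0$, then $\lambda_q \equiv c'-\lambda_p$ is congruent to $0$ or $\lambda_p$, so $q=2$ or $q=p$. In both cases $S \subseteq \BZ\lambda_p$, and $F$ is of type $\Lambda_{p,2,1}$.
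\end{proof}

\section{Proof of Theorem C}
\label{sec:C}

Galois conjugation was applied to quiddity cycles over cyclic additive groups by Mabilat \cite{Mab}. We combine it with positivity and with Kronecker's theorem \cite{Kr}: an algebraic integer whose conjugates all lie in $[-2,2]$ equals $\zeta+\zeta^{-1}$ for a root of unity $\zeta$.

\begin{proof}[Proof of Theorem C]
The quiddities of a $p$-angulation lie in $\BZ\lambda_p$, and the other entries are their continuants. So the conditions are necessary.

Assume the conditions, and write $c_\alpha=t_\alpha\lambda$ with positive integers $t_\alpha$ of greatest common divisor $1$. Then $\lambda>0$ is an integral combination of the $c_\alpha$, hence an algebraic integer.

Let $C$ be the adjacency matrix of the path $1,\ldots,N-1$, and put $Q=\operatorname{diag}(t_1,\ldots,t_{N-1})$. The roots of the integral polynomial $\det(xQ-C)$ are the eigenvalues of $Q^{-1/2}CQ^{-1/2}$. This matrix is symmetric and non-negative, and its norm is at most $\|C\|<2$. By \eqref{equ:recurrence}, it has the positive eigenvector $\big(\sqrt{t_\alpha}\,f(0,\alpha)\big)_\alpha$ with eigenvalue $\lambda$. By the Perron--Frobenius theorem, $\lambda$ is its spectral radius. So all conjugates of $\lambda$ lie in $[-\lambda,\lambda] \subset (-2,2)$.

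Kronecker's theorem gives $\lambda=\zeta+\zeta^{-1}$, where $\zeta$ has some order $m \geqslant 3$. Being the largest of its conjugates, $\lambda$ equals $2\cos(2\pi/m)$. If $m$ were odd, then $-2\cos(\pi/m)$ would be a conjugate of larger absolute value. Hence $m=2p$ and $\lambda=\lambda_p$, with $p \geqslant 3$ because $\lambda>0$. Theorem A with $q=2$ and $j=1$ finishes the proof.
\end{proof}

\section{Proof of Theorem D}
\label{sec:D}

Write $\lambda=\lambda_p$ and $[k]=[k]_p$. Row $N-1$ of a frieze pattern consists of ones, so the hypothesis of Theorem D forces $N \equiv 2 \pmod{p-2}$. The existence of a $p$-angulation forces the same. We may therefore work in the following situation.

\begin{Setup}
Let $N=(p-2)\nu+2$. For distinct vertices, let $\kappa(\alpha,\beta) \in \{1,\ldots,p-2\}$ be congruent modulo $p-2$ to the number of edges from $\alpha$ to $\beta$ in the positive direction. Then $\kappa(\alpha,\beta)+\kappa(\beta,\alpha)$ is $2$ or $p$. In the first case we call $\{\alpha,\beta\}$ {\em admissible}. Edges are admissible, and so are the diagonals of any $p$-angulation.

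The function $L(\alpha,\beta)=[\kappa(\alpha,\beta)]$ is symmetric, and the hypothesis of Theorem D reads $f \geqslant L$.

Let $T$ be a triangulation of $P$, and $y$ a positive function on its edges and diagonals which is $1$ on the edges. The {\em weight} of a triangle with side values $y_1,y_2,y_3$ is
\[
  \frac{y_1}{y_2y_3}+\frac{y_2}{y_3y_1}+\frac{y_3}{y_1y_2}.
\]
Let $W_T(y)$ be the sum of the weights of the triangles. By \eqref{equ:additive}, a frieze $f$ satisfies $W_T(f)=\sum_\alpha c_\alpha$ for every $T$.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:lower}
If $D$ is a $p$-angulation of $P$, then $\Phi(D) \geqslant L$, with equality on pairs of distinct vertices of a common cell.
\end{Lemma}

\begin{proof}
Put $f=\Phi(D)$. We use induction on the number of diagonals of $D$ crossed by $\{\alpha,\beta\}$. If there are none, then $\beta$ lies $k$ steps after $\alpha$ in a common cell. The sides of the cell are admissible, so $\kappa(\alpha,\beta) \equiv k$ and $f(\alpha,\beta)=[k]=L(\alpha,\beta)$.

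Otherwise choose $\{\gamma,\delta\} \in D$ with $\alpha,\gamma,\beta,\delta$ in cyclic order. Put $k=\kappa(\alpha,\gamma)$ and $l=\kappa(\gamma,\beta)$. Since $\{\gamma,\delta\}$ is admissible, $L(\alpha,\delta)=[k+1]$ and $L(\delta,\beta)=[l+1]$. Each side of the quadrangle crosses fewer diagonals of $D$ than $\{\alpha,\beta\}$ does, so induction and the Ptolemy relation give
\[
  f(\alpha,\beta) \geqslant [k][l+1]+[k+1][l].
\]
If $k+l \leqslant p-2$, then $L(\alpha,\beta)=[k+l] \leqslant [k][l+1]$ by \eqref{equ:trig2}. If not, put $k'=p-1-k$ and $l'=p-1-l$. Then $L(\alpha,\beta)=[k'+l'] \leqslant [k'][l'+1]=[k+1][l]$.
\end{proof}

The triangulation chosen in the next proof is a Delaunay triangulation, and the expression \eqref{equ:Delaunay} is Penner's simplicial coordinate \cite{P}.

\begin{Lemma}
\label{lem:convex}
If $f \geqslant L$ is a frieze, then there is a triangulation $T$ with $W_T(f) \leqslant W_T(L)$, where equality implies $f=L$ on $T$.
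\end{Lemma}

\begin{proof}
For each triangle, multiply the values of $f$ on its three sides, and choose $T$ to minimise the sum of these products over its triangles. Consider a diagonal of $T$ with value $e$, lying in triangles with side values $y_1,y_2,e$ and $y_3,y_4,e$. Number the sides so that $y_1,\ldots,y_4$ go round the quadrangle. Its other diagonal has value $e'=(y_1y_3+y_2y_4)/e$. At the point $f$,
\begin{equation}
\label{equ:Delaunay}
\begin{split}
  -e\,\frac{\partial W_T}{\partial e}
  &=\frac{y_1^2+y_2^2-e^2}{y_1y_2e}+\frac{y_3^2+y_4^2-e^2}{y_3y_4e} \\
  &=\frac{e'(y_1y_4+y_2y_3)-e(y_1y_2+y_3y_4)}{y_1y_2y_3y_4}.
\end{split}
\end{equation}
The last numerator is the change in the minimised sum when the diagonal is flipped, so it is non-negative.

The function $\psi(t)=W_T(f^{1-t}L^t)$ is a positive combination of exponentials in $t$, hence convex. Since $L \leqslant f$, Equation~\eqref{equ:Delaunay} gives $\psi'(0) \geqslant 0$. Therefore $\psi(0) \leqslant \psi(1)$.

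If equality holds, then $\psi$ is constant on $[0,1]$, so each exponential is constant. Then each ratio $y_1/(y_2y_3)$ in each triangle is the same for $f$ and $L$. The product of two of the three ratios is the inverse square of a side, so $f=L$ on $T$.
\end{proof}

Let $\alpha,\beta,\gamma$ be the vertices of a triangle in positive order. Its {\em type} is
\[
  (k_1,k_2,k_3)=\big(\kappa(\alpha,\beta),\kappa(\beta,\gamma),\kappa(\gamma,\alpha)\big).
\]
The sum $k_1+k_2+k_3$ is congruent to $2$ modulo $p-2$ and lies between $3$ and $3p-6$. So it is $p$ or $2p-2$, and we call the triangle {\em small} or {\em large} accordingly. For $0<k<p$ put
\[
  \chi(k)=2\sin\frac{\pi}{p}\cot\frac{k\pi}{p}.
\]
Then $\chi(1)=\lambda$ and $\chi(p-k)=-\chi(k)$, and
\begin{equation}
\label{equ:cot}
  \frac{[k+l]}{[k][l]}=\frac{\chi(k)+\chi(l)}{2}.
\end{equation}

\begin{Lemma}
\label{lem:weight}
Let $\omega$ be the weight, for the function $L$, of a triangle of type $(k_1,k_2,k_3)$. If the triangle is small, then $\omega=\sum_i\chi(k_i)$. If it is large, then $\omega<\sum_i\chi(k_i)+2\lambda$.
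\end{Lemma}

\begin{proof}
In a small triangle $[k_1]=[k_2+k_3]$, and cyclically, so the claim follows from \eqref{equ:cot}.

In a large triangle put $l_i=p-k_i$. Then $l_i \geqslant 2$ and $l_1+l_2+l_3=p+2$, so $p \geqslant 4$ and $[k_1]=[l_1]=[l_2+l_3-2]$. Summing over cyclic permutations, and using \eqref{equ:cot}, \eqref{equ:trig1} and \eqref{equ:trig2} in turn, we get
\begin{align*}
  \omega-\sum_i\chi(k_i)
  &=\sum_{\text{cyc}}\frac{[l_2+l_3-2]+[l_2+l_3]}{[l_2][l_3]}
   =\lambda\sum_{\text{cyc}}\frac{[l_2+l_3-1]}{[l_2][l_3]} \\
  &=\lambda\,(3-\Xi),
\end{align*}
where $\Xi=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1$ and $\xi_i=[l_i-1]/[l_i]$. It remains to show $\Xi>1$.

Since $(\sin t)/t$ decreases on $(0,\pi)$, we have $\xi_i>(l_i-1)/l_i \geqslant \frac12$. If some $l_i \geqslant 4$, then $\Xi>\frac14+\frac38+\frac38=1$. If two of the $l_i$ are at least $3$, then $\Xi>\frac13+\frac13+\frac49>1$. Two cases remain. For $(2,2,3)$ we have $p=5$ and one $\xi_i$ equals $1$, so $\Xi>\frac54$. For $(2,2,2)$ we have $p=4$ and $\Xi=\frac32$.
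\end{proof}

\begin{proof}[Proof of Theorem D]
Let $f \geqslant L$ and take $T$ from Lemma~\ref{lem:convex}. Suppose that $T$ has $u$ admissible diagonals and $z$ large triangles. Add up the entries of the types of all $N-2$ triangles, first by sides and then by triangles:
\[
  N+2u+p(N-3-u)=p(N-2)+(p-2)z.
\]
This simplifies to $u+z=\nu-1$.

Now add up the numbers $\chi(k_i)$ over all triangles. An edge contributes $\lambda$, an admissible diagonal $2\lambda$, and any other diagonal $0$. Lemmas~\ref{lem:convex} and~\ref{lem:weight} give
\[
  \sum_\alpha c_\alpha=W_T(f) \leqslant W_T(L) \leqslant \lambda(N+2u+2z)=p\nu\lambda.
\]
This is the asserted inequality, because $\nu=(n+1)/(p-2)$.

If equality holds, then $f=L$ on $T$ and $z=0$. The $\nu-1$ admissible diagonals of $T$ form a dissection $D$ with $\nu$ cells. All sides of a cell are admissible, so its number of sides is congruent to $2$ modulo $p-2$, and hence is at least $p$. The cells have $N+2(\nu-1)=p\nu$ sides in total, so $D$ is a $p$-angulation. By Lemma~\ref{lem:lower}, $f=L=\Phi(D)$ on $T$. By \eqref{equ:additive} the two friezes have the same quiddity, so $f=\Phi(D)$ is of type $\Lambda_p$.

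Conversely, a frieze of type $\Lambda_p$ is $\Phi(D)$ for a $p$-angulation $D$. It satisfies the hypothesis by Lemma~\ref{lem:lower}, and each of its $\nu$ cells contributes $p\lambda$ to the quiddity sum.
\end{proof}

\section{Questions}
\label{sec:questions}

\begin{enumerate}
\item We have not described the whole image of $\Phi$. By Theorems A and B and Remark~\ref{rmk:existence}, the quiddity matrices of $\Phi(D)$ generate a discrete group only when $D$ is a $(p,q,1)$-dissection for some $p,q$. Is there an inequality like Theorem D whose equality cases are all the friezes $\Phi(D)$?

\item Are there distinct $p,q \geqslant 3$ such that every frieze whose quiddities are sums of copies of $\lambda_p$ and $\lambda_q$ lies in the image of $\Phi$? Theorem B does not exclude this.

\item How far can the constant $1$ in Theorem B(ii) be lowered? It cannot be replaced by $1/\varphi$, as the pattern \eqref{equ:example} shows.
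\end{enumerate}

\end{document}
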